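# A one-vertex proof that the Dirichlet and Neumann Laplacians of a graph are extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haeseler, Keller, Lenz and Wojciechowski proved that, on a locally finite graph, the form of every Markovian self-adjoint restriction of the formal Laplacian lies between the Neumann form and the Dirichlet form. We give a short, elementary proof. We maximize the ratio of the energy of a finite subgraph to the given form, truncate the maximizer, and evaluate its eigenvalue equation at one vertex. The proof works for all weighted graphs, with arbitrary killing term. It also removes an assumption in the known extension to graphs that are not locally finite, namely that the form domain contains the finitely supported functions.

## 1. Setting and statement

Let $V$ be a nonempty finite or countable set and let $m:V\to(0,\infty)$. Write $\ell^2=\ell^2(V,m)$, with inner product $\langle u,v\rangle=\sum_x u(x)\overline{v(x)}m(x)$. Let $C_c$ be the space of finitely supported functions on $V$. Functions are complex-valued, but all arguments also apply to real-valued functions.

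A *graph* over $(V,m)$ is a pair of functions $b:V\times V\to[0,\infty)$ and $c:V\to[0,\infty)$ such that $b$ is symmetric, vanishes on the diagonal, and satisfies $\sum_y b(x,y)<\infty$ for every $x$. It is *locally finite* if every $b(x,\cdot)$ has finite support. The *formal Laplacian*

$$
\mathcal Lu(x)=\frac1{m(x)}\Big(\sum_{y\in V}b(x,y)\big(u(x)-u(y)\big)+c(x)u(x)\Big)
$$

is defined on those $u$ for which the sum converges absolutely at every $x$. The *energy* of a function $u$ is

$$
\mathcal Q(u)=\frac12\sum_{x,y\in V}b(x,y)|u(x)-u(y)|^2+\sum_{x\in V}c(x)|u(x)|^2\in[0,\infty].
$$

For $u,v$ of finite energy, $\mathcal Q(u,v)$ denotes the corresponding sesquilinear sum, which converges absolutely by Cauchy–Schwarz.

The indicator $\delta_x$ of a vertex has finite energy. Writing out $\mathcal Q(u,\delta_x)$ for $u$ of finite energy gives the sum defining $m(x)\mathcal Lu(x)$. Hence $\mathcal Lu$ is defined, and we have Green's formula

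$$
\mathcal Q(u,\varphi)=\sum_{x\in V}\mathcal Lu(x)\,\overline{\varphi(x)}\,m(x)
\qquad(\mathcal Q(u)<\infty,\ \varphi\in C_c).\tag{1}
$$

A *closed form* is a non-negative symmetric sesquilinear form $Q$ on a dense subspace $D(Q)\subseteq\ell^2$ such that $D(Q)$ is a Hilbert space under

$$
Q_1(u,v)=Q(u,v)+\langle u,v\rangle .
$$

We write $Q(u)=Q(u,u)$, and likewise for other forms. The non-negative self-adjoint operator $L$ associated with $Q$ is defined as follows [4, Chapter VI, §2]. For $u\in D(Q)$ and $f\in\ell^2$,

$$
u\in D(L)\text{ and }(L+1)u=f
\quad\Longleftrightarrow\quad
Q_1(u,v)=\langle f,v\rangle\text{ for all }v\in D(Q).\tag{2}
$$

By the Riesz representation theorem, $L+1$ maps $D(L)$ onto $\ell^2$.

A *normal contraction* is a $1$-Lipschitz map $C:\mathbb C\to\mathbb C$ with $C(0)=0$. A closed form $Q$ is a *Dirichlet form* if $C\circ u\in D(Q)$ and $Q(C\circ u)\le Q(u)$ for every normal contraction $C$ and every $u\in D(Q)$. If, in addition, its operator $L$ is a restriction of $\mathcal L$, then $L$ is called a *Markovian restriction* of $\mathcal L$.

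The form $Q^{(N)}$ is the restriction of $\mathcal Q$ to $\{u\in\ell^2:\mathcal Q(u)<\infty\}$. The form $Q^{(D)}$ is the closure, that is, the smallest closed extension, of the restriction of $\mathcal Q$ to $C_c$. Their operators $L^{(N)}$ and $L^{(D)}$ are the *Neumann* and *Dirichlet Laplacians*. Finally, $Q\le Q'$ means that $D(Q')\subseteq D(Q)$ and $Q(u)\le Q'(u)$ for all $u\in D(Q')$.

> **Theorem.** Let $(b,c)$ be any graph over $(V,m)$. If $Q$ is the form of a Markovian restriction $L$ of $\mathcal L$, then
> $$Q^{(N)}\le Q\le Q^{(D)}.$$

## 2. Previous results and what is new

**The original theorem.** For locally finite graphs, this is Theorem 5.2 of Haeseler, Keller, Lenz and Wojciechowski [3]. Their proof is modelled on the treatment of Euclidean domains in [2, §3.3]. The difficult half is $Q^{(N)}\le Q$.

They first reduce it, by an orthogonal decomposition, to solutions of $(\mathcal L+1)u=0$. They extend the resolvent $G_\beta=(L+\beta)^{-1}$ to the spaces $\ell^p$ and represent the approximating form $\beta\langle u-\beta G_\beta u,u\rangle$ by a non-negative density built from $G_\beta u$, $G_\beta u^2$ and $G_\beta1$. They then insert a cutoff, let $\beta\to\infty$, remove the cutoff, and identify the limit. The computation is written out for $c=0$. They ask whether local finiteness can be dropped.

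**Later work.** Schmidt [10, §6.1] proved the theorem for arbitrary graphs under the assumption $C_c\subseteq D(Q)$, which is condition (R2) in his definition of a realization. This is the most general previous version I know. It rests on his general theory of extensions of Dirichlet forms [8, 9]. That theory splits a form into a main part and a killing part by means of the truncated forms $Q(\varphi u)-Q(\varphi u^2,\varphi)$.

See [7, Chapter 3] for a textbook treatment, and [5, 6] for a description of the intermediate forms by boundary terms. The assumption $C_c\subseteq D(Q)$ remains part of the notion of Markov realization in recent work such as [1, §5].

**What is new.**

1. The main contribution is the proof of $Q^{(N)}\le Q$ in §3.1. It uses elementary Hilbert space geometry, the definition (2), and a single normal contraction. It needs no Beurling–Deny criteria, $\ell^p$ theory, approximating forms, products of functions in $D(Q)$, or separate treatment of the killing term. Its only limit is the exhaustion of a series of non-negative terms by finite partial sums.

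2. That proof never uses $C_c\subseteq D(Q)$. We can therefore deduce this inclusion, and with it $Q\le Q^{(D)}$, from the lower bound (§3.2). Thus (R2) is automatic for Markovian restrictions.

I have not found either argument in the literature. The individual devices are classical. They are Rayleigh's principle, energy minimization with prescribed values on a finite set, and the evaluation of an eigenvalue equation at a coordinate of largest modulus, as in Gershgorin's theorem.

## 3. Proof of the theorem

Let $H$ be the Hilbert space $(D(Q),Q_1)$.

### 3.1. The inequality $Q^{(N)}\le Q$

Fix a nonempty finite set $K\subseteq V$. Let $A_K$ be the operator $\mathcal L+1$ of the subgraph induced on $K$. That is, $A_Ku=0$ outside $K$, and

$$
A_Ku(x)=\frac1{m(x)}\Big(\sum_{y\in K}b(x,y)\big(u(x)-u(y)\big)+\big(c(x)+m(x)\big)u(x)\Big)\qquad(x\in K).
$$

Since $b$ is symmetric, the form $E_K(u,v)=\langle A_Ku,v\rangle$ is symmetric, and

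$$
E_K(u)=\frac12\sum_{x,y\in K}b(x,y)|u(x)-u(y)|^2+\sum_{x\in K}\big(c(x)+m(x)\big)|u(x)|^2 .
$$

In particular, $E_K(u)$ depends only on $u|_K$, and it is positive unless $u|_K=0$. We claim that

$$
\lambda:=\sup_{0\ne u\in H}\frac{E_K(u)}{Q_1(u)}\le1.\tag{3}
$$

**Step 1: the supremum is attained.** The subspace $N=\{u\in H:u|_K=0\}$ is closed, because $m(x)|u(x)|^2\le Q_1(u)$. It has codimension at most $|K|$, and $N\ne H$ because $H$ is dense in $\ell^2$. Projecting $u$ orthogonally in $H$ onto $N^\perp$ preserves $u|_K$ and does not increase $Q_1(u)$. So $\lambda$ is the maximum of $E_K$ on the unit sphere of the finite-dimensional space $N^\perp$, and $0<\lambda<\infty$.

**Step 2: truncate.** Take a maximizer $u$ and a vertex $o\in K$ with $|u(o)|=\max_K|u|>0$. Dividing by $u(o)$, we may assume that $u(o)=1$ and $|u|\le1$ on $K$.

The projection $T(z)=z/\max\{1,|z|\}$ onto the closed unit disc is a normal contraction. Hence $T\circ u\in H$ and $Q_1(T\circ u)\le Q_1(u)$. Since $T\circ u=u$ on $K$, the function $T\circ u$ is again a maximizer. We may therefore assume

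$$
u(o)=1,\qquad |u|\le1\ \text{ on all of }V.\tag{4}
$$

**Step 3: evaluate at $o$.** The form $\lambda Q_1-E_K$ is non-negative on $H$ and vanishes at $u$. The Cauchy–Schwarz inequality for this form gives

$$
\lambda Q_1(u,v)=E_K(u,v)=\langle A_Ku,v\rangle\qquad\text{for all }v\in H.
$$

By (2), $u\in D(L)$ and $\lambda(L+1)u=A_Ku$. Now use $Lu=\mathcal Lu$, evaluate at $o$, multiply by $m(o)$, and take real parts:

$$
\lambda\Big(\sum_{y\in V}b(o,y)\big(1-\operatorname{Re}u(y)\big)+c(o)+m(o)\Big)
=\sum_{y\in K}b(o,y)\big(1-\operatorname{Re}u(y)\big)+c(o)+m(o).
$$

By (4), every summand is non-negative, so the sum over $K$ is at most the sum over $V$. Since $m(o)>0$, it follows that $\lambda\le1$. This proves (3).

Finally, let $v\in D(Q)$ be arbitrary. Taking the supremum over finite sets $K$, we obtain

$$
\mathcal Q(v)+\|v\|^2=\sup_K E_K(v)\le Q(v)+\|v\|^2 .
$$

Thus $v\in D(Q^{(N)})$ and $Q^{(N)}(v)\le Q(v)$.

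### 3.2. The inequality $Q\le Q^{(D)}$

Let $\varphi\in C_c$. By §3.1 and Cauchy–Schwarz, the linear functional $u\mapsto\mathcal Q(u,\varphi)+\langle u,\varphi\rangle$ is defined and bounded on $H$. So there is $w\in H$ with

$$
Q_1(u,w)=\mathcal Q(u,\varphi)+\langle u,\varphi\rangle\qquad\text{for all }u\in H.\tag{5}
$$

For $u\in D(L)$, formulas (2) and (1) turn this into

$$
\langle(L+1)u,w\rangle=\langle(L+1)u,\varphi\rangle .
$$

Since $L+1$ is onto, $w=\varphi$. Hence $C_c\subseteq D(Q)$, and (5) shows that $Q$ agrees with $\mathcal Q$ on $C_c$. Being closed, $Q$ extends $Q^{(D)}$. In particular, $Q\le Q^{(D)}$. ∎

**Remark.** For locally finite graphs, §3.2 can be replaced by the following standard observation, used in [3]. For $\varphi\in C_c$ we have $\mathcal L\varphi\in C_c$, and rearranging a finite sum gives $\langle Lu,\varphi\rangle=\langle u,\mathcal L\varphi\rangle$ for all $u\in D(L)$. So $\varphi\in D(L^*)=D(L)$, and $Q(\varphi)=\langle\mathcal L\varphi,\varphi\rangle=\mathcal Q(\varphi)$.

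## 4. Both bounds are attained

It is well known that $L^{(N)}$ and $L^{(D)}$ are themselves Markovian restrictions [3, 7]. We include the verification, so that the full characterization is proved here.

> **Corollary.** Let $(b,c)$ be any graph over $(V,m)$.
>
> (a) The operator of a Dirichlet form $Q$ is a restriction of $\mathcal L$ if and only if $Q^{(N)}\le Q\le Q^{(D)}$.
>
> (b) In the order of forms, $L^{(N)}$ is the smallest and $L^{(D)}$ is the largest Markovian restriction of $\mathcal L$.
>
> (c) $\mathcal L$ has exactly one Markovian restriction if and only if $Q^{(N)}=Q^{(D)}$.

*Proof.* (a) One direction is the Theorem. Conversely, suppose $Q^{(N)}\le Q\le Q^{(D)}$. Then $Q-\mathcal Q$ is a non-negative form on $D(Q)$ that vanishes at each $\delta_x$. By Cauchy–Schwarz, $Q(u,\delta_x)=\mathcal Q(u,\delta_x)$ for all $u\in D(Q)$. For $u\in D(L)$, by (2) and (1), this says $m(x)Lu(x)=m(x)\mathcal Lu(x)$.

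(b) Clearly $Q^{(N)}\le Q^{(D)}$, so by (a) it suffices to check that both are Dirichlet forms.

A sequence $(u_n)$ that is Cauchy for $Q^{(N)}_1$ converges in $\ell^2$, and hence pointwise, to some $u$. Fatou's lemma gives

$$
\mathcal Q(u-u_n)\le\liminf_{k\to\infty}\mathcal Q(u_k-u_n),
$$

and the right side tends to $0$ as $n\to\infty$. So $Q^{(N)}$ is closed, and $Q^{(D)}$ is its restriction to the closure of $C_c$ in the form norm.

Let $C$ be a normal contraction. The inequality $\mathcal Q(C\circ u)\le\mathcal Q(u)$ holds term by term, and $|C\circ u|\le|u|$. So $Q^{(N)}$ is a Dirichlet form.

It remains to show that $u\in D(Q^{(D)})$ implies $C\circ u\in D(Q^{(D)})$. Choose $\varphi_n\in C_c$ converging to $u$ in the form norm. The functions $C\circ\varphi_n\in C_c$ are bounded in the Hilbert space $D(Q^{(D)})$ and converge pointwise to $C\circ u$. A subsequence converges weakly in that space. Its limit is $C\circ u$, because point evaluations are continuous.

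(c) This follows from (b). ∎
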